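\documentclass{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Shortlists: A Simple Data Structure for Dynamic Closest Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that the closest pair among $n$
objects, under an arbitrary distance function, can be maintained in $O(n)$
space and amortized time $O(n\log n)$ per insertion and $O(n\log^2 n)$ per
deletion. Our data structure consists of a counter and $O(\log n)$ lists of
objects, rebuilt on a fixed schedule. It stores no edges or distances, so a
deletion leaves nothing to repair, and both kinds of update take amortized
time $O(n\log n)$. The same idea recovers Chan's optimal $O(n)$ time bound,
and reduces dynamic closest pairs to dynamic nearest neighbors with one
logarithmic factor of overhead instead of two.
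\end{abstract}

\section{Introduction}

Agglomerative clustering, greedy matching, and several traveling salesman
heuristics share an inner loop: find the two closest objects in a set, change
the set slightly, and repeat. The distances often have no useful geometry, and
the distance matrix may be too large to store. In this paper we revisit the
problem of performing this loop quickly in linear space.

Starting over after each update takes time $O(n^2)$. Storing each object's
nearest neighbor is no better in the worst case, because a deleted object may
have been the neighbor of all the others. Eppstein \cite{Epp00}, adapting his
earlier geometric method \cite{Epp95}, achieved $O(n)$ space and amortized
time $O(n\log n)$ per insertion and $O(n\log^2 n)$ per deletion. He partitions
the objects into subsets and stores for each a path of nearest neighbors,
called a \emph{conga line}. Objects that lose their neighbors move to a new
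subset, subsets of similar size are merged, and everything is rebuilt when too
many edges accumulate. One amortization argument pays for the moves and
merges, and a second pays for the rebuilding. Chan \cite{Cha20} gave the
simplest previous solution that we know of, and improved the amortized update
time to $O(n)$. His structure also stores neighbors; it limits the number of
objects pointing to any one object, and passes overloaded objects to a
recursive structure.\footnote{This summary of the method of \cite{Cha20} is
from memory. None of our proofs depends on it.} In both approaches one must
bound the number of pointers broken by a deletion, repair them, and account
for the further work that the repairs set off.

We show that all three steps can be omitted. We use a conga line only to
choose a \emph{shortlist} of objects, the tails of its $2m$ shortest edges,
and then throw the line away. Fewer than $m$ deletions cannot destroy all of
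those edges, so for that long no other part of the line can matter. Shortlists
for $m=1,2,4,\ldots$ can each be computed from the next larger one, and the
time analysis is that of a binary counter. The result is Eppstein's theorem,
with the deletion time improved to $O(n\log n)$. The whole proof is in
Section~\ref{sec:short} and uses no outside results.

The remaining sections give two by-products. Section~\ref{sec:linear} shows
that the same idea, with recursion and one repair per deletion, also yields
Chan's stronger bound. Section~\ref{sec:nn} saves a logarithmic factor in the
general reduction from closest pairs to nearest neighbors.

The conga line and its basic property (Lemma~\ref{conga}) are due to Eppstein
\cite{Epp95,Epp00}, and rebuilding by a binary counter goes back to Bentley
and Saxe \cite{BenSax80}. Subproblems that stay valid for a window of updates
have been used when the updates are partly or wholly known in advance
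\cite{DobSur91,Epp94}. Keeping enough candidates to outlast a given number of
deletions is also the role of shallow cuttings in dynamic geometry
\cite{Cha19}. Our contribution is the observation that the short edges of a
conga line supply such candidates, for any distance function and without
knowledge of future updates.

\section{Model of Computation}

We maintain a set $S$ under insertions and deletions, and write $n$ for its
current size. An object that is deleted and inserted again counts as a new
object. Each pair of distinct objects has a \emph{length} $d(x,y)$, drawn from
a totally ordered set. We take $d$ to be symmetric; if it is not, use the
smaller of $d(x,y)$ and $d(y,x)$. Nothing else is assumed about $d$, and ties
are allowed. A \emph{closest pair} is any pair in $S$ of minimum length. A
pair \emph{meets} a set $A$ if at least one of its members belongs to $A$.

As in \cite{Epp00}, an object occupies constant space, and evaluating or
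comparing distances takes constant time. Our algorithms are deterministic.
Amortized bounds refer to update sequences that begin with the empty set; one
may instead begin with $n$ objects, at an initial cost of $O(n^2)$ in
Theorems \ref{main} and~\ref{linear}.

\section{Shortlist Data Structure}\label{sec:short}

The data structure consists of a counter $t$ and lists
$A_0,A_1,\ldots,A_k\subseteq S$, which need not be nested. Here $k$ is the
least nonnegative integer with $2^k\ge n_0$, where $n_0$ is the size of $S$ at
the most recent initialization. The last list $A_k$ is always $S$ itself. The
others are computed by the following steps.

\begin{description}
\item[Create the conga line for a set $A\subseteq S$.]
Start a directed path at any object of $S$. From the current object $x$, step
to the nearest unvisited object $y$ such that $\{x,y\}$ meets $A$. Stop when
there is no such $y$.

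\item[Rebuild $A_i$, for $i<k$.]
Create the conga line for $A_{i+1}$. Select its $2^{i+1}$ shortest edges, or
all of its edges if there are fewer. Replace $A_i$ by the set of tails of the
selected edges, and discard the line.
\end{description}

Ties are broken arbitrarily. The operations on the data structure are as
follows.

\begin{description}
\item[To initialize]
Set $n_0=n$ and $t=0$, compute $k$, and rebuild $A_{k-1},\ldots,A_0$ in that
order.

\item[To insert or delete $x$]
Add $x$ to every list, or remove it from every list, and increment $t$. If
$n\ge 2n_0$ or $n\le n_0/2$, initialize again. Otherwise, for
$i=k-1,\ldots,0$ in that order, rebuild $A_i$ if $2^i$ divides $t$.

\item[To find a closest pair]
Return the shortest pair that meets $A_0$.
\end{description}

\begin{lemma}\label{conga}
The conga line for $A$ has at most $2|A|$ edges. For every pair $e$ that meets
$A$, the line has an edge that is no longer than $e$ and has its tail in $e$.
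\end{lemma}

\begin{proof}
Every edge meets $A$, and each object lies on at most two edges. This gives
the first claim. An unvisited member of $A$ is always an allowed next step, so
the line visits all of $A$, and hence some member of $e$. Let $x$ be the first
member of $e$ that it visits. The other member was an allowed step from $x$,
so the line leaves $x$ by an edge no longer than $e$.
\end{proof}

\begin{lemma}\label{correct}
After each operation, if $n\ge2$, every list $A_i$ meets a closest pair.
\end{lemma}

\begin{proof}
We use downward induction on $i$. The claim is clear for $A_k=S$, so suppose
that $A_{i+1}$ meets a closest pair $e$. Consider the last rebuild of $A_i$.
Fewer than $2^i$ updates have occurred since then. Moreover, $A_{i+1}$ has not
been rebuilt since then, because each rebuild of $A_{i+1}$ is followed by one
of $A_i$. So both lists have changed only by gaining the inserted objects and
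losing the deleted ones.

If a member of $e$ was inserted after that rebuild, it is in $A_i$. Otherwise
$e$ was already present and met $A_{i+1}$ at the rebuild. By
Lemma~\ref{conga}, the line created then had an edge $f$, no longer than $e$,
with its tail in $e$. If $f$ was selected, this tail is still in $A_i$. If
not, then $2^{i+1}$ edges were selected, none longer than $e$. A deletion
destroys at most two edges of a path, and there have been fewer than $2^i$
deletions, so some selected edge still has both endpoints in $S$. That edge is
a closest pair, and its tail is in $A_i$.
\end{proof}

\begin{theorem}\label{main}
The shortlist data structure maintains a closest pair of $S$ using $O(n)$
space and $O(n\log n)$ amortized time per insertion or deletion.
\end{theorem}

\begin{proof}
Correctness is the case $i=0$ of Lemma~\ref{correct}.

Between initializations, $n$ stays within a factor of two of $n_0$. For $i<k$,
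list $A_i$ has at most $2^{i+1}$ objects when rebuilt and gains at most $2^i$
before its next rebuild. Thus $|A_i|\le 3\cdot2^i$, and this holds for $i=k$
as well. The lists therefore have total size $O(2^k)=O(n)$, and only one conga
line exists at a time, so the space is $O(n)$.

Adding an object to all lists, removing it from all lists, and trying all
pairs that meet $A_0$ each take time $O(n)$. To rebuild $A_i$, we mark the
members of $A_{i+1}$, take $O(2^i)$ steps along the conga line, and select
$O(2^i)$ edges. Each step and each selection is one scan of at most $n$ items.
So a rebuild of $A_i$ takes time $O(2^i n)$, once every $2^i$ updates. This is
$O(n)$ per update for each list, and $O(n\log n)$ in all. Finally, a new
initialization takes time $\sum_{i<k}O(2^i n)=O(n^2)$ and comes $\Omega(n)$
updates after the previous one, adding $O(n)$ per update.
\end{proof}

\section{Linear Time Data Structure}\label{sec:linear}

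We next recover the bound of Chan \cite{Cha20}, who should also be credited
with the use of recursion on a small subset to remove the logarithms. A
shortlist need contain only one member of a closest pair, so each search in
Section~\ref{sec:short} may scan all of $S$. We now maintain a small set $K$
containing both members.

Suppose first that $n$ never exceeds $N$, a power of four. If $N<64$ we use
brute force. Otherwise let $m=N/32$. We keep $K$ in a recursive copy of the
data structure, with size bound $N/4$, and report its closest pair. Some
members of $K$ point to a \emph{partner} in $K$.

\begin{description}
\item[Rebuild, initially and after every $m$th update.]
Create the conga line for $A=S$ and select its $2m$ shortest edges, or all if
there are fewer. Let $K$ be the set of their endpoints, and initialize the
recursive structure. Forget all old partners, and make the head of each
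selected edge the partner of its tail.

\item[Recruit for $x$.]
If $S\setminus K$ is nonempty, insert its nearest member to $x$ into $K$, and
make that object the partner of $x$.

\item[To insert $x$]
Insert $x$ into $S$ and $K$, and recruit for $x$.

\item[To delete $y$]
Delete $y$ from $S$ and, if present, from $K$. If $y$ was the partner of some
$x$, recruit for $x$.
\end{description}

The initial partners are distinct and later ones come from outside $K$, so no
two objects share a partner. Hence, between rebuilds, each update to $S$
causes at most two updates to $K$, and $|K|\le 4m+2m\le N/4$.

\begin{lemma}\label{kernel}
After each operation, if $n\ge2$, the set $K$ contains a closest pair of $S$.
\end{lemma}

\begin{proof}
Let $e=\{x,y\}$ be a closest pair, and suppose that $y\notin K$. Then $y$ has
been in $S\setminus K$ ever since the last rebuild. If we have recruited for
$x$ since then, $y$ was a candidate on the latest occasion, so $x$ received a
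partner at least as close as $y$. This partner has not been deleted, or we
would have recruited again. It forms a closest pair with $x$ in $K$.

Otherwise $x$ was also present at the rebuild, and Lemma~\ref{conga} gives an
edge $f$, no longer than $e$, with its tail in $e$. If $f$ was selected, its
tail is $x$, and its head survives because we have not recruited for $x$. If
not, $2m$ edges no longer than $e$ were selected, and one of them has survived
the fewer than $m$ deletions. In either case the surviving edge is a closest
pair contained in $K$.
\end{proof}

\begin{theorem}[Chan]\label{linear}
A closest pair of $S$ can be maintained using $O(n)$ space and $O(n)$
amortized time per insertion or deletion.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{kernel} by induction on $N$. Summing
geometric series over the recursion, the space is $O(N)$ and a rebuild takes
time $O(N^2)$. The amortized update time therefore satisfies
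$$U(N)\le O(N)+O(N^2)/m+2U(N/4)=O(N)+2U(N/4),$$
so $U(N)=O(N)$. To keep $N=O(n)$, choose the least power of four with
$N\ge2n_0$, and start over when $n$ doubles or halves, as before.
\end{proof}

\section{Nearest Neighbor Reduction Application}\label{sec:nn}

In geometric settings one can often find nearest neighbors faster than by
scanning. Suppose we are given a deterministic data structure that, starting
from the empty set and holding at most $n$ objects, performs insertions,
deletions, and nearest neighbor queries in amortized time $T(n)$ and space
$M(n)\ge n$. We assume that $T$ and $M$ are nondecreasing and grow by at most
a constant factor when $n$ doubles.

From such a structure Eppstein \cite{Epp95} obtained closest pairs in
amortized time $O(T(n)\log n)$ per insertion and $O(T(n)\log^2 n)$ per
deletion. Chan \cite{Cha19} remarked that he knew no way to improve this
general reduction. His later transformation \cite{Cha20} avoids the extra
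factors when the given time bounds exceed $n^\epsilon$, but in general it too
loses two logarithms. Shortlists lose only one, which to our knowledge is new.

\begin{theorem}
Given a nearest neighbor structure as above, a closest pair can be maintained
using $O(M(n))$ space and $O(T(n)\log n)$ amortized time per insertion or
deletion.
\end{theorem}

\begin{proof}
We use the data structure of Section~\ref{sec:short}, together with two
nearest neighbor structures created afresh at each initialization: $D$, which
holds $S$, and $D'$, which is normally empty. To create the conga line for
$A$, first insert $A$ into $D'$. On visiting $x$, delete it from each
structure that holds it, and find the next object by querying $D$ if $x\in A$
and $D'$ otherwise. At the end $D'$ is empty again, and we reinsert the
visited objects into $D$. By Lemma~\ref{conga} this takes $O(|A|+1)$
operations.

Any given number of smallest items in a list can be selected in linear time
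\cite{BFPRT73}. So rebuilding $A_i$ takes time $O(2^iT(n))$, which is
$O(T(n))$ per update for each list, and initialization takes time $O(nT(n))$.
We link each object to its occurrences in the lists, so that it can be added
to or removed from all of them in time $O(\log n)$. Finally, by Lemmas
\ref{conga} and~\ref{correct}, the shortest edge of the conga line for $A_0$
is a closest pair, and we can find it in time $O(T(n))$.
\end{proof}

The same bound holds for the bichromatic problem studied in \cite{Epp95}. Give
pairs of equal color length $+\infty$, and implement each of $D$ and $D'$ by
one nearest neighbor structure per color. A query goes to the structure of the
opposite color; if that is empty, any stored object is a correct answer.

\end{document}
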